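\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\bigcell}{\mathcal{B}_{1,1}}
\newcommand{\cell}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gauss}{\mathcal{G}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
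\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[CMC Surfaces in Minkowski Space at the Higher Small Cells]
{Constant Mean Curvature Surfaces in Minkowski Space: Behavior at All
Small Cells of the Iwasawa Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop group construction of spacelike constant mean curvature (CMC)
surfaces in $\R^{2,1}$ breaks down on a sequence of small cells
$\cell_1,\cell_2,\dots$. Brander, Rossman and Schmitt described the
surface at the first two. We describe it at every $\cell_m$, with sharp
rates, allowing umbilics and branch points of any order. Points with
$m\geq3$ are isolated, and an explicit number of singular curves cross
there at equal angles. If $m\equiv2,3\pmod4$, the surface diverges and
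its metric blows up. If $m\equiv0,1\pmod4$ and $m>1$, the metric tends to
zero, and the surface accumulates on an entire lightlike line, across
which it continues analytically. The Gauss map always has a $C^4$
extension, and not always a $C^5$ one. We also prove that, for a generic
initial condition, the finite singularities are cuspidal edges,
swallowtails and cuspidal cross caps. These results answer questions of
Brander.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Motivation}
The method of Dorfmeister, Pedit and Wu (DPW) \cite{DPW} produces a CMC
surface from a holomorphic map $\phi$ of a Riemann surface $\Sigma$ into a
loop group, by means of an Iwasawa factorization. For spacelike surfaces
in Minkowski space the method was developed by Brander, Rossman and
Schmitt \cite{BRS}. Here the factorization exists only on an open dense
big cell, whose complement is a disjoint union of small cells $\cell_m$,
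$m\geq1$. To know which surface a given $\phi$ produces, one therefore has
to know what happens near the sets $C_m=\phi^{-1}(\cell_m)$.

Theorem 4.2 of \cite{BRS} answers this for $m=1$ and $m=2$. The surface
extends real analytically, but not as an immersion, across $C_1$, while
both the surface and its metric blow up at $C_2$. The cells with $m\geq3$
are left open in \cite[Section 4.3.1]{BRS}, where numerical experiments
are reported to indicate more complicated behavior.

Brander \cite{B} went on to solve the singular Bj\"orling problem along
$C_1$, and characterized the cuspidal edges, swallowtails and cuspidal
cross caps there. Criteria in terms of the Gauss map had been given by
Umeda \cite{U}. In \cite[Section 1.5]{B} it is suggested that these three
singularities are the generic ones, as they are for maximal surfaces
\cite{FSUY}. Two problems about the higher cells are also raised there:
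to show that they are generically avoided, and to find the behavior of the
surface when they are not. Related failures of loop group factorizations
have been studied by Brander and Svensson \cite{BS} for timelike surfaces,
and by Heller and Heller \cite{HH}, at the first Birkhoff stratum, for the
self-duality equations. We know of no earlier description of the surface
at $C_m$ for $m\geq3$.

\subsection{Results}
Section \ref{sec:prelim} recalls the construction, and recasts the results
of \cite{BRS} on $\cell_1$ in a form adapted to Lorentz boosts.

In Section \ref{sec:fact} we exchange a holomorphic frame passing through
a higher cell for a meromorphic frame with known pole orders. The
elementary step is a Darboux (or Schlesinger) transformation. Such steps
are classical, and the use of the Weyl group to index singularities is
familiar from the Toda lattice \cite{FH}. The relation between the pole
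orders of a DPW potential and the order of the Hopf differential was
studied for Euclidean CMC surfaces by Dorfmeister and Haak \cite{DH}.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}.
The observation behind it is that the pole of the meromorphic frame can be
absorbed by a boost depending on $|z|$. After this, the factorization is
real analytic in polar coordinates, up to and including $|z|=0$. To
describe the outcome, suppose that $z_0\in C_m$ is not a branch point and
that the Hopf differential vanishes to order $k\geq0$ there. Then the
singular set near $z_0$ consists of exactly
\[
N=\tfrac{m+1}{2}(k+2)-1\quad(m\text{ odd}),\qquad
N=\tfrac{m-2}{2}(k+2)+1\quad(m\text{ even})
\]
analytic arcs crossing at equal angles. For $m\equiv2,3\pmod4$ the
punctured arcs lie in $C_2$, and the surface diverges at least as fast as
$|z-z_0|^{-N}$. For $m\equiv0,1\pmod4$ they lie in $C_1$. In this case, if
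$m>1$, the surface behaves as at neither of the first two cells: its
metric tends to zero, it is unbounded, and its finite limit points form a
complete lightlike line. (For lightlike lines on maximal surfaces, see
\cite{AUY,AF}.) We also obtain two-sided estimates for the metric and the
frame, and the exact order of differentiability of the Gauss map.

The last two sections treat related questions. In Section
\ref{sec:generic} we prove the genericity statement suggested in \cite{B}.
It is enough to perturb the initial condition, keeping the potential
fixed. In Section \ref{sec:seq} we show that the Sym-Bobenko formula
diverges along \emph{every} sequence of loops approaching $\cell_m$ only
for $m=2,3$. Thus the divergence at $m=6,7,10,11,\dots$ depends on the
differential equation satisfied by $\phi$.

\section{The Iwasawa decomposition and the DPW method for $\R^{2,1}$}
\label{sec:prelim}

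\subsection{Notation and definitions}
All loops belong to a fixed Sobolev class of order greater than $3/2$, so
they are $C^1$ and the loop groups are separable Hilbert manifolds. Put
$\sigma_1=\smat0110$, $\sigma_3=\diag(1,-1)$ and
$G=SU_{1,1}\sqcup i\sigma_1SU_{1,1}$. The elements of $G$ are the matrices
$\smat{u}{v}{\pm\bar v}{\pm\bar u}$ of determinant one.

Let $\uu^\C$ be the group of loops $\SSS^1\to SL_2\C$ whose diagonal
entries are even, and whose off-diagonal entries are odd, in the loop
parameter $\lambda$. The subgroups $\uu$ and $\uu_\tau$ consist of the
loops with values in $G$ and $SU_{1,1}$ respectively, and $\uu^\C_+$
consists of those extending holomorphically to the unit disc. Set
\[
\omega_m=\mat10{\lambda^{-m}}1\quad(m\text{ odd}),\qquad
\omega_m=\mat1{\lambda^{1-m}}01\quad(m\text{ even}).
\]

\begin{theorem}[{\cite[Theorem 2.1]{BRS}}]\label{thm:iwasawa}
The group $\uu^\C$ is the disjoint union of the open dense set
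$\bigcell=\uu\cdot\uu^\C_+$ and the sets
$\cell_m=\uu_\tau\,\omega_m\,\uu^\C_+$, $m\geq1$. Each $\phi\in\bigcell$
is uniquely a product $FB$ with $F\in\uu$, $B\in\uu^\C_+$ and
$B|_{\lambda=0}=\diag(\rho,\rho^{-1})$, $\rho>0$. The factors depend real
analytically on $\phi$.
\end{theorem}

\subsection{Holomorphic frames and their surfaces}
Let $\Sigma$ be a connected Riemann surface. A \emph{holomorphic frame} is
a holomorphic map $\phi:\Sigma\to\uu^\C$ whose \emph{potential} has the
form
\[
\phi^{-1}\dd\phi=\Big(\lambda^{-1}\mat0ab0+\sum_{j\geq0}A_j\lambda^j\Big)\dd z .
\]
We write
\[
q=ab,\qquad \Sigma^\circ=\phi^{-1}(\bigcell),\qquad
C=\Sigma\setminus\Sigma^\circ,\qquad C_m=\phi^{-1}(\cell_m).
\]
Identify $\R^{2,1}$ with $\mathfrak{su}_{1,1}$, with inner product
$\frac12\operatorname{trace}(XY)$, and fix a real number $H\neq0$. With
$\phi=FB$ on $\Sigma^\circ$, the Sym-Bobenko formula and the unit normal
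are
\begin{equation}\label{eq:sym}
f=-\frac1{2H}\Big(Fi\sigma_3F^{-1}+2i\lambda\,\partial_\lambda F\,F^{-1}\Big)\Big|_{\lambda=1},
\qquad \nn=Fi\sigma_3F^{-1}\big|_{\lambda=1}.
\end{equation}
By \cite[Section 3]{BRS}, $f$ is a conformal spacelike CMC $H$ immersion,
except for branch points at the zeros of $a$. Its Hopf differential is a
constant multiple of $q\,\dd z^2$. Its metric $\ell^2|\dd z|^2$ and, by
the Gauss equation, its curvature $\kappa$ are given by
\begin{equation}\label{eq:metric}
\ell=\frac{2|a|\rho^2}{|H|},\qquad
\kappa=-H^2+\frac{16|q|^2}{H^2\ell^4}.
\end{equation}
The \emph{Gauss map} $\gauss:\Sigma^\circ\to\C\mathbb P^1$ is the
stereographic projection of $\nn$, that is, its $i$-eigenline. This line
is spanned by the first column of $F|_{\lambda=1}$.

Evaluating at $\lambda=1$ is no restriction. For $\lambda_0\in\SSS^1$, the
substitution $\lambda\mapsto\lambda_0\lambda$ takes holomorphic frames to
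holomorphic frames. It preserves every cell, because it conjugates
$\omega_m$ by a constant diagonal unitary matrix. Our results therefore
hold for each member of the associate family.

Two operations will be used repeatedly. First, let $\gamma\in\uu^\C$ be
constant, and let $T:\Sigma\to\uu^\C_+$ be holomorphic with
$T|_{\lambda=0}=\diag(t,t^{-1})$. Then $\gamma\phi T$ is a holomorphic
frame with coefficients $(t^{-2}a,t^2b)$, and so with the same $q$. If
$\gamma\in\uu_\tau$, the sets $C_m$ are unchanged, $f$ changes by an
isometry, and $\gauss$ by a M\"obius transformation.

Second, $\phi^\sharp=\sigma_1\phi\sigma_1$ is a holomorphic frame with $a$
and $b$ interchanged. Its factors are $\sigma_1F\sigma_1$ and
$\sigma_1B\sigma_1$, so $\rho^\sharp=\rho^{-1}$. It gives the parallel CMC
surface: from \eqref{eq:sym} and \eqref{eq:metric},
\begin{equation}\label{eq:parallel}
\sigma_1f\sigma_1=f^\sharp+\frac{\nn^\sharp}{H},\qquad
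\sigma_1\nn\sigma_1=-\nn^\sharp,\qquad
\gauss=\overline{\gauss^\sharp},\qquad
\ell\,\ell^\sharp=\frac{4|q|}{H^2}.
\end{equation}

\subsection{Representatives for the small cells}
For an odd integer $n$, put
\[
K=\frac1{\sqrt2}\mat1ii1,\qquad
K_n=\frac1{\sqrt2}\mat1{i\lambda^n}{i\lambda^{-n}}1 .
\]
The matrix $K$ is a Cayley transform: $K\,SL_2\R\,K^{-1}=SU_{1,1}$.

\begin{lemma}\label{lem:reps}
Let $n=m$ for odd $m$, and $n=1-m$ for even $m$. Then
$\cell_m=\uu_\tau K_n\uu^\C_+$.
\end{lemma}

\begin{proof}
We have
\[
\sqrt2\,K_n=\mat10{i\lambda^{-n}}1\mat1{i\lambda^n}02
=\mat1{i\lambda^n}01\mat20{i\lambda^{-n}}1 .
\]
Use the first expression if $n>0$ and the second if $n<0$. The right
factor, divided by $\sqrt2$, lies in $\uu^\C_+$. The left factor is
conjugate to $\omega_m$ by a constant diagonal unitary matrix, and such
matrices lie in $\uu_\tau\cap\uu^\C_+$.
\end{proof}

\begin{definition}
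A point of $C_m$ is of the \emph{first kind} if $m\equiv0,1\pmod4$, that
is, if $n\equiv1\pmod4$. Otherwise it is of the \emph{second kind}.
\end{definition}

Since $\sigma_1K_n\sigma_1=K_{-n}$, the operation $\sharp$ interchanges
$\cell_{2j-1}$ with $\cell_{2j}$, and interchanges the two kinds.

\subsection{A splitting valid across the first small cell}
Untwisted loops in $SL_2\C$ will be written in the variable
$\mu=\lambda^2$. They are carried isomorphically onto $\uu^\C$ by
\[
\Psi(x)(\lambda)=\lambda^{\sigma_3/2}\,x(\lambda^2)\,\lambda^{-\sigma_3/2}.
\]
Let $\Lambda^+$ be the group of untwisted loops extending holomorphically
to $|\mu|<1$. Let $\Omega$ be the group of loops $E$ in $SL_2\R$ with
$E(1)=I$, and write $\dot E=\frac{\dd}{\dd t}E(e^{it})|_{t=0}$. Under
$\Psi$, the groups $\uu$ and $\uu_\tau$ correspond to the loops in $G$ and
$SU_{1,1}$, and $\uu^\C_+$ corresponds to the $P\in\Lambda^+$ with $P(0)$
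upper triangular. Also $\Psi(K)=K_1$.

We use null coordinates on $\mathfrak{sl}_2\R$, and the same notation on
$\mathfrak{sl}_2\C$:
\[
[x_1,x_2,x_3]:=\mat{-x_2}{x_1}{-x_3}{x_2},\qquad
\langle x,x\rangle=x_2^2-x_1x_3 .
\]
The affine isometry $x\mapsto K^{-1}(x+\frac{i}{2H}\sigma_3)K$ identifies
$\R^{2,1}$ with $\mathfrak{sl}_2\R$. This identification is understood in
the next two lemmas. The first is a version of
\cite[Lemma 2.4 and Theorem 4.8]{BRS}.

\begin{lemma}\label{lem:split}
The set $\VV=\bigcell\cup\cell_1$ is open, and $(E,P)\mapsto\Psi(KEP)$ is
a real analytic diffeomorphism $\Omega\times\Lambda^+\to\VV$. Let
$p=(p_1,p_2)^t$ be the first column of $P(0)$. Then
$\Psi(KEP)\in\bigcell$ if and only if $\Im(\bar p_1p_2)\neq0$, and in that
case
\begin{equation}\label{eq:split}
\rho^2=2|\Im(\bar p_1p_2)|,\qquad f=-\frac2H\dot E,\qquad \nn\,p=ip .
\end{equation}
\end{lemma}

\begin{proof}
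A real loop that extends holomorphically to the disc is constant. So
$\Omega\cap\Lambda^+=\{I\}$, and likewise for the Lie algebras. If $X_-$
is the negative Fourier part of a loop $X$ in $\mathfrak{sl}_2\C$, then
\begin{equation}\label{eq:linear}
X-2\Re\big(X_--X_-(1)\big)\in Lie(\Lambda^+),
\end{equation}
where $\Re$ is taken entrywise on the circle. Hence the two Lie algebras
are complementary. By the inverse function theorem and translation, the
map is an injective local diffeomorphism. Its image is
$\uu_\tau\Psi(\Lambda^+)$. This contains $\VV$, because $\Psi(\Lambda^+)$
contains $\Psi(i\sigma_1)$, $K_1$ and $\uu^\C_+$.

Suppose $\Im(\bar p_1p_2)=0$. Then $p$ is proportional to the first column
of some $x\in SL_2\R$. The expression $KEP=(KExK^{-1})K(x^{-1}P)$ shows
that $\Psi(KEP)\in\cell_1$.

Suppose $\Im(\bar p_1p_2)\neq0$. Since
$|(Kp)_1|^2-|(Kp)_2|^2=-2\Im(\bar p_1p_2)$, the vector $Kp/\rho$, with
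$\rho$ as in \eqref{eq:split}, is the first column of some $y\in G$. Then
$F=\Psi(KEK^{-1}y)$ and $B=\Psi(y^{-1}KP)$ are the factors of Theorem
\ref{thm:iwasawa}. As $F|_{\lambda=1}=y$, the statement about $\nn$
follows. Finally, for $F=\Psi(x)$ the bracket in \eqref{eq:sym} equals
$i\sigma_3+4\dot x\,x(1)^{-1}$, which here is
$i\sigma_3+4K\dot EK^{-1}$.
\end{proof}

In particular $f$ and $\gauss$ extend real analytically to
$\Sigma^\circ\cup C_1$, and we always use these extensions. The next lemma
amounts to the Kenmotsu-type formula of Akutagawa and Nishikawa \cite{AN}.

\begin{lemma}\label{lem:deriv}
If $\phi=\Psi(KEP)$ is a holomorphic frame with values in $\VV$, then
\begin{equation}\label{eq:deriv}
\begin{split}
\dd f&=-\tfrac4H\Im\big(a\,[p_1^2,p_1p_2,p_2^2]\,\dd z\big),\\
p_1\dd p_2-p_2\dd p_1&=b\,\dd z+4\bar a\,(\Im\bar p_1p_2)^2\,\dd\bar z .
\end{split}
\end{equation}
Where $p_1\neq0$, put $g=p_2/p_1$. Then
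\begin{equation}\label{eq:g}
C_1=\{\Im g=0\},\qquad
\nn=\frac{[1,\Re g,|g|^2]}{\Im g},\qquad
\ell\,|g_z|=\frac{4|q|\,|\Im g|}{|H|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e=\smat0100$. The untwisted potential is
$\xi=(\mu^{-1}ae+\xi_0+\cdots)\dd z$, with $(\xi_0)_{21}=b$, and
\begin{equation}\label{eq:gauge}
E^{-1}\dd E=P\xi P^{-1}-\dd P\,P^{-1}.
\end{equation}
The negative part of the right side is $\mu^{-1}\eta$, where
\[
\eta=a\Ad_{P(0)}e\,\dd z=a\,[p_1^2,p_1p_2,p_2^2]\,\dd z .
\]
The left side is real and vanishes at $\mu=1$, so it equals
$(\mu^{-1}-1)\eta+(\mu-1)\bar\eta$. Thus $\dd\dot E=2\Im\eta$, which gives
$\dd f$.

Now conjugate the constant term of \eqref{eq:gauge} by $P(0)^{-1}$ and
take the $(2,1)$ entry. This entry vanishes for $e$ and for every
commutator with $e$. What remains is
$p_1\dd p_2-p_2\dd p_1=b\,\dd z+(-p_2,p_1)\,\bar\eta\,p$, the second
formula. In particular $ap_1^2g_z=q$, and \eqref{eq:g} follows from
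\eqref{eq:split} and \eqref{eq:metric}.
\end{proof}

\begin{remark}
Suppose $b\equiv0$ and $\Sigma^\circ\neq\emptyset$. The untwisted
potential of $\phi^\sharp$ then has no pole at $\mu=0$. So $\phi^\sharp$
stays in a single coset of $\Psi(\Lambda^+)$, which lies in $\VV$. Hence
$C=C_2$, the map $f^\sharp$ is constant, and $f$ lies in a hyperboloid.
Having dealt with this totally umbilic case, \emph{we assume from now on
that $q\not\equiv0$.}
\end{remark}

\section{Factorization of a holomorphic frame near a small cell}
\label{sec:fact}

\subsection{Notation and definitions}
Fix $z_0\in C_m$ and a coordinate $z$ centered at $z_0$. Put
\begin{equation}\label{eq:N}
\begin{gathered}
\alpha=1+\ord_{z_0}a,\qquad \beta=1+\ord_{z_0}b,\qquad s=\alpha+\beta,\\
N=\begin{cases}\beta+\frac{m-1}2s,&m\text{ odd},\\[2pt]
\alpha+\frac{m-2}2s,&m\text{ even}.\end{cases}
\end{gathered}
\end{equation}
Thus $q$ has order $s-2$. We have $N<s$ for $m\leq2$ and $N>s$ for
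$m\geq3$. The numbers $s$ and $N$ are the same for $\phi^\sharp$ as for
$\phi$.

\begin{definition}\label{def:type}
Let $\nu\in\Z$. A holomorphic frame $\chi$ on a punctured disc about $0$,
with the same $q$ as $\phi$, has \emph{exponent $\nu$} if
\[
\chi=\mat{h_{11}}{\lambda^{-1}z^{s-\nu}h_{12}}{\lambda^{-1}z^{\nu}h_{21}}{h_{22}},
\qquad h_{ij}=h_{ij}(z,\zeta),\quad \zeta=z^s\lambda^{-2},
\]
where the $h_{ij}$ are holomorphic near $(0,0)\in\C^2$ and
$h_{11}(z,0)=h_{22}(z,0)=1$.
\end{definition}

This property does not depend on the centered coordinate. Since
$\chi=I+O(\lambda^{-1})$ at $\lambda=\infty$, the potential of $\chi$
consists of its $\lambda^{-1}$ term alone. Its coefficients are
\begin{equation}\label{eq:ab}
a_\chi=\frac{\dd}{\dd z}\big(z^{s-\nu}h_{12}(z,0)\big),\qquad
b_\chi=\frac{\dd}{\dd z}\big(z^{\nu}h_{21}(z,0)\big).
\end{equation}
Their orders are at least $s-\nu-1$ and $\nu-1$, and their product has
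order exactly $s-2$. Both bounds are therefore attained, and so
\begin{equation}\label{eq:nondeg}
\nu\neq0,s,\qquad h_{12}(0,0)\neq0,\qquad h_{21}(0,0)\neq0 .
\end{equation}

\subsection{A factorization lemma}
Write $\chi\sim\chi'$ if $\chi'=\chi T$ for a holomorphic map $T$ from
some punctured disc into $\uu^\C_+$. Put
\[
w=\mat0\lambda{-\lambda^{-1}}0,\qquad w^\sharp=\sigma_1w\sigma_1,\qquad
D=\diag(\lambda^2,\lambda^{-2}).
\]

\begin{lemma}\label{lem:step}
If $\chi$ has exponent $\nu$ and $j\in\Z$, then $D^{-j}\chi\sim\chi'$ for
some $\chi'$ of exponent $\nu+2js$.
\end{lemma}

\begin{proof}
Let $u(z)=h_{21}(z,0)$, which does not vanish near $0$ by
\eqref{eq:nondeg}. Multiplying out,
\[
w\chi\mat{z^{-\nu}u^{-1}}{-\lambda}0{z^\nu u}
=\mat{h_{21}/u}{\lambda^{-1}z^{s+\nu}\,(uh_{22}-h_{21})/\zeta}
{-\lambda^{-1}z^{-\nu}h_{11}/u}{h_{11}-\zeta uh_{12}} .
\]
The function $uh_{22}-h_{21}$ vanishes on $\zeta=0$, so it is divisible by
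$\zeta$. The diagonal entries equal $1$ on $\zeta=0$, and $q$ is
unchanged. Hence, up to $\sim$, multiplication by $w$ changes the exponent
from $\nu$ to $-\nu$.

The frame $\chi^\sharp$ has exponent $s-\nu$, and
$w^\sharp\chi=(w\chi^\sharp)^\sharp$. So multiplication by $w^\sharp$
changes $\nu$ to $2s-\nu$. Now use $D^{-1}=w^\sharp w$ and $D=ww^\sharp$,
and iterate.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $z_0$ be of the first kind. Then $\phi\sim F_1K_1\chi$, where
$F_1\in\uu_\tau$ is constant and $\chi$ has exponent $\nu=N$ if $m$ is
odd, and $\nu=-N$ if $m$ is even.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reps}, $\phi(z_0)=F_0K_nB_0$ with $F_0\in\uu_\tau$,
$B_0\in\uu^\C_+$ and $n=4j+1$. The frame
$K_n^{-1}F_0^{-1}\phi B_0^{-1}$ equals $I$ at $z=0$. Near $0$ it therefore
has a holomorphic Birkhoff factorization $\chi_0T$ (see \cite{DPW}). Here
$T$ takes values in $\uu^\C_+$, while $\chi_0$ extends holomorphically to
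$|\lambda|>1$ and equals $I$ at $\lambda=\infty$ and at $z=0$.

The potential of $\chi_0$ is $\lambda^{-1}A\,\dd z$, where $A$ is
off-diagonal and its entries have the same orders as $a$ and $b$. So
$|A_{12}|\leq M|z|^{\alpha-1}$ and $|A_{21}|\leq M|z|^{\beta-1}$ for some
$M$. We have $\chi_0=\sum_{k\geq0}\lambda^{-k}X_k$, with $X_0=I$ and
$X_{k+1}=\int_0^zX_kA\,\dd z$. By induction, $X_{2k}$ is diagonal with
entries bounded by $M^{2k}|z|^{ks}$, and $X_{2k+1}$ is off-diagonal with
\[
|(X_{2k+1})_{12}|\leq M^{2k+1}|z|^{ks+\alpha},\qquad
|(X_{2k+1})_{21}|\leq M^{2k+1}|z|^{ks+\beta}.
\]
Dividing out these powers of $z$ gives series in $\zeta$ that converge for
$|\zeta|<M^{-2}$. Thus $\chi_0$ has exponent $\beta$.

Since $K_n=D^jK_1D^{-j}$ and $D\in\uu_\tau$, Lemma \ref{lem:step} gives
the result, with $F_1=F_0D^j$ and $\nu=\beta+2js$. If $m$ is odd, then
$2j=(m-1)/2$ and $\nu=N$. If $m$ is even, then $2j=-m/2$ and $\nu=-N$.
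\end{proof}

\section{Behavior of the surface at an arbitrary small cell}
\label{sec:main}

Let $\delta(z)$ be the distance from $z$ to $C$ in the coordinate disc, so
that $\delta\leq|z|$. Let $\|\cdot\|$ be any Euclidean norm on $\R^{2,1}$.
We write $u\asymp v$ if $u/v$ lies between two positive constants on the
part of $\Sigma^\circ$ near $z_0$.

\begin{theorem}\label{thm:main}
Let $\phi$ be a holomorphic frame with $q\not\equiv0$. Let $z_0\in C_m$,
for any $m\geq1$, and define $s$ and $N$ by \eqref{eq:N}. Then:
\begin{enumerate}
\item\label{it:set}
Near $z_0$, the set $C$ is the union of $N$ regular real analytic arcs.
They meet only at $z_0$, where consecutive tangent lines make the angle
$\pi/N$. Their points other than $z_0$ all lie in $C_1$ if
$m\equiv0,1\pmod4$, and all lie in $C_2$ if $m\equiv2,3\pmod4$.

\item\label{it:gauss}
Every entry of $F|_{\lambda=1}$ satisfies
$|F_{ij}|^2\asymp\|\nn\|\asymp|z|^{1-N}\delta^{-1}$. The Gauss map extends
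continuously to a neighborhood of $z_0$. The extension is real analytic if
$m\leq2$. If $m\geq3$, it is of class $C^{N+s-1}$ and not of class
$C^{N+s}$.

\item\label{it:first}
If $m\equiv0,1\pmod4$, then $\ell\asymp|z|^{s-2}\delta$ and
$\kappa\to+\infty$ as $z\to z_0$. For $m=1$, the map $f$ is real analytic
and not immersed at $z_0$. For $m\geq4$,
\[
\max_{|z|=r}\|f\|\asymp r^{-(N-s)},
\]
and the finite limit points of $f$ as $z\to z_0$ form exactly one complete
lightlike line. The surface continues real analytically across this line
in $N-s$ sheets, in the sense of Proposition \ref{prop:sheets}.

\item\label{it:second}
If $m\equiv2,3\pmod4$, then $\ell\asymp\delta^{-1}$ and $\kappa\to-H^2$ as
$z\to z_0$, and every path in $\Sigma^\circ$ tending to $z_0$ has infinite
length. Moreover
\[
\|f\|\asymp|z|^{1-N}\delta^{-1}\geq|z|^{-N},
\]
and the line $\R f$ converges to a lightlike direction.
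\end{enumerate}
\end{theorem}

The four items are proved in Sections \ref{ss:set}--\ref{ss:second}, from
the expansion in Section \ref{ss:exp}. First we note what follows at once.

\begin{corollary}
If $q\not\equiv0$, then $\Sigma^\circ$ is dense, and in particular
non-empty. The set $\bigcup_{m\geq3}C_m$ is closed and discrete, and all
points of a connected component of $C$ are of the same kind. The surface
is bounded near a point of $C_m$ if and only if $m=1$. The Gauss map
extends to a $C^4$ map $\Sigma\to\C\mathbb P^1$.
\end{corollary}

\begin{example}\label{ex:all}
Every case occurs: integrate the potential
$\lambda^{-1}\smat0{z^{\alpha-1}}{z^{\beta-1}}0\dd z$ with
$\phi(0)=\omega_m$. For the cylinder potential, $\alpha=\beta=1$, we
obtain the following.
\[
\begin{array}{c|cccccccc}
m&1&2&3&4&5&6&7&8\\ \hline
N&1&1&3&3&5&5&7&7\\
\text{arcs in}&C_1&C_2&C_2&C_1&C_1&C_2&C_2&C_1\\
\text{limit of }f&\text{point}&\infty&\infty&\text{line}&\text{line}&\infty&\infty&\text{line}
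\end{array}
\]
For $m=3$ and $m=4$, the Gauss map of this example is not $C^5$.
\end{example}

\subsection{Expansion in polar coordinates}\label{ss:exp}
We write $z=re^{i\theta}$ and allow $r$ to be negative. The symbol
$\OO(r^k)$ stands for $r^k$ times a function that is \emph{real analytic}
on $(-\epsilon,\epsilon)\times\R/2\pi\Z$, for some $\epsilon>0$.
Identities containing it hold for $0<|r|<\epsilon$. The operators
$\partial_z$ and $\partial_{\bar z}$ take $\OO(r^k)$ to $\OO(r^{k-1})$.

\begin{proposition}\label{prop:exp}
Let $z_0$ be of the first kind. Then a punctured neighborhood of $z_0$
lies in $\Sigma^\circ\cup C_1$. There are a centered coordinate $z$, an
affine isometry $\R^{2,1}\cong\mathfrak{sl}_2\R$ and a M\"obius transform
$g$ of $\gauss$ such that \eqref{eq:g} holds there, and
\begin{align}
f&=-\tfrac4H\Im W+\big[\OO(r^{s-N+1}),\,\OO(r^{s+1}),\,\OO(r^{s+N+1})\big],
\label{eq:fexp}\\
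g&=z^N-2\big(z^{2N}\Re W_1-2z^N\Re W_2+\Re W_3\big)+\OO(r^{N+s+1}).
\label{eq:gexp}
\end{align}
Here $q=cz^{s-2}+\cdots$, with $c\neq0$, and
\begin{equation}\label{eq:W}
W=[W_1,W_2,W_3]=\frac cN\Big[\frac{z^{s-N}}{s-N},\ \frac{z^s}{s},\ \frac{z^{s+N}}{s+N}\Big].
\end{equation}
\end{proposition}

The leading term of $f$ is thus a maximal surface with Gauss map $z^N$.

\begin{proof}
By Proposition \ref{prop:normal}, we may replace $\phi$ on a punctured
disc by $K_1\chi=\Psi(K\tilde\chi)$, where $\tilde\chi=\Psi^{-1}(\chi)$
and $\chi$ has exponent $\nu=\pm N$. By \eqref{eq:nondeg}, we can take
$z\,h_{21}(z,0)^{1/\nu}$ as a new coordinate, and so assume that
$h_{21}(z,0)\equiv1$. Then \eqref{eq:ab} gives $b_\chi=\nu z^{\nu-1}$ and
$a_\chi=qz^{1-\nu}/\nu$. Let $W^\nu$ denote \eqref{eq:W} with $\nu$ in
place of $N$.

\smallskip\noindent\textbf{Step 1: removing the constant term.}
With $\zeta=z^s/\mu$, we have
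\[
\tilde\chi=\mat{h_{11}}{z^{-\nu}\zeta h_{12}}{z^\nu h_{21}}{h_{22}}=YL,
\qquad L=\mat10{z^\nu}1,
\]
where
\begin{equation}\label{eq:Y}
Y=\mat{h_{11}-\zeta h_{12}}{z^{-\nu}\zeta h_{12}}{z^\nu(h_{21}-h_{22})}{h_{22}}
=I+\zeta\mat{y_{11}}{z^{-\nu}y_{12}}{z^\nu y_{21}}{y_{22}}
\end{equation}
and the $y_{ij}(z,\zeta)$ are holomorphic near $(0,0)$. The term $b_\chi$
of the potential cancels against $\dd L\,L^{-1}$, leaving
\[
Y^{-1}\dd Y=\mu^{-1}\,\frac{zq}{\nu}\,[z^{-\nu},1,z^\nu]\,\dd z .
\]
The coefficient of $\mu^{-1}$ in $Y$ is a primitive of the coefficient of
$\mu^{-1}$ in this form. By \eqref{eq:Y}, its three components are
$z^{s-\nu}$, $z^s$ and $z^{s+\nu}$ times holomorphic functions. None of
these three exponents is zero, so the leading terms of the components are
given by $W^\nu$.

\smallskip\noindent\textbf{Step 2: the boost.}
Let $R=\diag(r^\nu,1)$, so that
$\Ad_R[x_1,x_2,x_3]=[r^\nu x_1,x_2,r^{-\nu}x_3]$. Since $R$ is real and
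independent of $\mu$, conjugation by $R$ preserves both $\Omega$ and
$\Lambda^+$. Put
\[
\hat Y=\Ad_RY=I+\zeta\mat{y_{11}}{e^{-i\nu\theta}y_{12}}{e^{i\nu\theta}y_{21}}{y_{22}},
\qquad \hat W=\Ad_RW^\nu=\OO(r^s).
\]
For small $z$, the power series of the $y_{ij}(z,z^s/\mu)$ converge in the
Banach algebra of loops. Hence $\hat Y$ is a real analytic map of
$(r,\theta)$ into the loop group, including at $r=0$, and
\[
\hat Y=I+\mu^{-1}\hat W+\OO(r^{s+1}).
\]
For small $|r|$, Lemma \ref{lem:split} therefore gives
$\hat Y=\hat E\hat P$, with $\hat E\in\Omega$ and $\hat P\in\Lambda^+$
real analytic in $(r,\theta)$. The linearization of the splitting at $I$
is given by \eqref{eq:linear}, and the higher order terms are
$\OO(r^{2s})$. So
\begin{equation}\label{eq:EP}
\begin{split}
\hat E&=I+2\Re\big((\mu^{-1}-1)\hat W\big)+\OO(r^{s+1}),\\
\hat P(0)&=I+2\Re\hat W+\OO(r^{s+1}).
\end{split}
\end{equation}

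\smallskip\noindent\textbf{Step 3: undoing the boost.}
For $r\neq0$ we have $\tilde\chi=EP$, with
\[
E=\Ad_R^{-1}\hat E\in\Omega,\qquad P=(\Ad_R^{-1}\hat P)L\in\Lambda^+ .
\]
Thus the punctured disc is mapped into $\VV$. By \eqref{eq:split} and
\eqref{eq:EP},
\[
f=-\tfrac4H\Ad_R^{-1}\big(\Im\hat W+\OO(r^{s+1})\big).
\]
Put $V=2\Re W^\nu$. The first column of $P(0)$ is
$\diag(1,r^\nu)\,\hat P(0)\,(1,e^{i\nu\theta})^t$, that is,
\[
p_1=1-V_2+z^\nu V_1+\OO(r^{s+1}),\qquad
p_2=z^\nu\big(1+V_2-z^{-\nu}V_3+\OO(r^{s+1})\big).
\]
Each of $z^\nu V_1$, $V_2$ and $z^{-\nu}V_3$ is $\OO(r^s)$. So
$p_1\neq0$, Lemma \ref{lem:deriv} applies, and
\[
g=z^\nu\big(1-z^\nu V_1+2V_2-z^{-\nu}V_3+\OO(r^{s+1})\big).
\]
If $\nu=N$, these are the required formulas. If $\nu=-N$, apply the
isometry $\Ad_{\sigma_1}:[x_1,x_2,x_3]\mapsto-[x_3,x_2,x_1]$ and replace
$g$ by $1/g$. This preserves \eqref{eq:g} and takes $W^{-N}$ to $W^N$. It
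turns the expansions just found into \eqref{eq:fexp} and \eqref{eq:gexp}.
\end{proof}

\subsection{The singular set and the Gauss map}\label{ss:set}

\begin{proof}[Proof of items \ref{it:set} and \ref{it:gauss} of Theorem \ref{thm:main}]
By \eqref{eq:parallel} we may pass to $\phi^\sharp$ if necessary, and so
assume that $z_0$ is of the first kind. From \eqref{eq:gexp},
\begin{equation}\label{eq:gshort}
g=z^N\big(1+\OO(r^s)\big),\qquad g_z=Nz^{N-1}\big(1+\OO(r^s)\big).
\end{equation}
So $\Im g=r^N\psi$, where $\psi=\sin N\theta+\OO(r^s)$. The zeros of
$\sin N\theta$ are simple. By the implicit function theorem and the
compactness of the circle, the zero set of $\psi$ for small $|r|$ consists
of $2N$ analytic graphs $\theta=\theta_j(r)$, with $\theta_j(0)=j\pi/N$.
The pairs $(-r,\theta)$ and $(r,\theta+\pi)$ represent the same point, so
$\theta_{j+N}(r)=\theta_j(-r)+\pi$. Hence $C$ is locally the union of the
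$N$ regular arcs $r\mapsto re^{i\theta_j(r)}$, $0\leq j<N$. This proves
item \ref{it:set}.

Next we claim that
\begin{equation}\label{eq:img}
|\Im g|\asymp|z|^{N-1}\delta .
\end{equation}
For small $r>0$, the function $|\psi|$ is at least a constant times
$\min_j|\theta-\theta_j(r)|$, and this minimum is at least $\delta/r$.
That is the lower bound. For the upper bound, a point of $C$ nearest to
$z$ lies in the disc of radius $2|z|$, and $g$ has Lipschitz constant
$O(|z|^{N-1})$ on that disc.

Now \eqref{eq:g} gives $\|\nn\|\asymp|z|^{1-N}\delta^{-1}$. At $\lambda=1$
we have $|F_{11}|^2+|F_{12}|^2\asymp\|\nn\|$ and
$|F_{11}|^2-|F_{12}|^2=\pm1$, which gives the estimate for the entries.

For $m=1$, the Gauss map is real analytic by Lemma \ref{lem:split}.
Otherwise $N>s$. Since $g-z^N=\OO(r^{N+s})$, all derivatives of $g-z^N$ of
order less than $N+s$ tend to zero at $0$. So $g$ is of class
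$C^{N+s-1}$. If it were of class $C^{N+s}$, Taylor's theorem would force
the term of degree $N+s$ in \eqref{eq:gexp} to be a polynomial in $z$ and
$\bar z$. But that term is a polynomial plus
\[
\frac{\bar c}{N(N-s)}\,\frac{z^{2N}}{\bar z^{\,N-s}},
\]
whose angular frequency $3N-s$ exceeds its degree $N+s$.
\end{proof}

\subsection{Points of the first kind}

\begin{proposition}\label{prop:sheets}
Let $m\equiv0,1\pmod4$ with $m\geq4$, and put $d=N-s$. There are real
analytic maps $z_0^*,\dots,z_{d-1}^*$, from a neighborhood of the line
$\{r=0\}$ in the $(r,t)$-plane to $\C$, with the following properties.
\begin{enumerate}
\item $|z_j^*(r,t)|=|r|$, and $z_j^*$ is a local diffeomorphism where
$r\neq0$.
\item In the coordinates of Proposition \ref{prop:exp},
\[
f\big(z_j^*(r,t)\big)=\big[t,\ r^su_j(r,t),\ r^{N+s}v_j(r,t)\big],
\]
where $u_j$ and $v_j$ are real analytic, including along $r=0$.
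\item Any sequence in the punctured disc that tends to $0$, and on which
$f$ is bounded, eventually lies in the union of the images of the $z_j^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:fexp},
\begin{equation}\label{eq:fpolar}
f=[r^{-d}\varphi_1,\ r^s\varphi_2,\ r^{N+s}\varphi_3],\qquad
\varphi_1(0,\theta)=\frac{4}{HNd}\Im(ce^{-id\theta}),
\end{equation}
with each $\varphi_i$ real analytic in $(r,\theta)$. The function
$\varphi_1(0,\cdot)$ has $2d$ zeros $\vartheta_j=\vartheta_0+j\pi/d$, all
simple. For $|r|,|y|<\epsilon$, the equation $\varphi_1(r,\theta)=y$
therefore has exactly $2d$ solutions $\theta=\Theta_j(r,y)$. They are real
analytic, with $\Theta_j(0,0)=\vartheta_j$ and $\partial_y\Theta_j\neq0$.
For $0\leq j<d$, set
\[
z_j^*(r,t)=r\exp\big(i\Theta_j(r,tr^d)\big),\qquad |r|<\epsilon,\quad|tr^d|<\epsilon .
\]
The first two properties are immediate. Along a sequence as in the third,
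$\varphi_1\to0$, so $\theta$ approaches the set of the $\vartheta_j$.
After replacing $(r,\theta)$ by $(-r,\theta-\pi)$ where necessary,
$\theta$ is close to some $\vartheta_j$ with $j<d$. The point is then
$z_j^*(r,t)$, where $t$ is the first component of $f$.
\end{proof}

\begin{proof}[Proof of item \ref{it:first} of Theorem \ref{thm:main}]
Equations \eqref{eq:g}, \eqref{eq:gshort} and \eqref{eq:img} give
$\ell\asymp|z|^{s-2}\delta$. Then \eqref{eq:metric} gives
$\kappa+H^2\asymp|z|^{4-2s}\delta^{-4}\to\infty$.

If $m=1$, then $f$ is analytic at $z_0$ by Lemma \ref{lem:split}. There
$p$ is proportional to a real vector, so $\dd f$ has rank at most one by
\eqref{eq:deriv}.

If $m\geq4$, the growth rate is read off from \eqref{eq:fpolar}. The last
two components of $f$ tend to zero, so every finite limit point lies on
the lightlike line $\{[t,0,0]\}$. By Proposition \ref{prop:sheets}, every
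point of that line is a limit point. Since $\Sigma^\circ$ is dense, the
limit points are the same if $z$ is restricted to $\Sigma^\circ$.
\end{proof}

\subsection{Points of the second kind}\label{ss:second}

\begin{proof}[Proof of item \ref{it:second} of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:exp} to $\phi^\sharp$, and let $g$ be the
resulting function. By \eqref{eq:parallel}, \eqref{eq:g},
\eqref{eq:gshort} and \eqref{eq:img},
\[
\ell=\frac{|g_z|}{|H|\,|\Im g|}\asymp\frac1\delta .
\]
Hence $\kappa+H^2\asymp|z|^{2s-4}\delta^4\to0$. Since $\delta$ is
$1$-Lipschitz, the length of a path is at least a constant times the
variation of $\log\delta$ along it. This is infinite if the path tends to
$z_0$.

Up to an isometry, $f=f^\sharp+\nn^\sharp/H$. By \eqref{eq:fexp} and
\eqref{eq:gshort}, $(\Im g)f^\sharp=\OO(r^s)$. Therefore
\[
H(\Im g)\,f=[1,\Re g,|g|^2]+\OO(r^s)\longrightarrow[1,0,0].
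\]
Together with \eqref{eq:img}, this gives both the size and the limiting
direction of $f$.
\end{proof}

\section{Generic singularities}\label{sec:generic}

The holomorphic frames with the same potential as $\phi$ are the frames
$\gamma\phi$, with $\gamma\in\uu^\C$. We use two known results.

The first is the Sard--Smale theorem \cite{S}: the critical values of a
smooth Fredholm map between second countable Banach manifolds form a
meager set.

The second is Brander's criterion (\cite{B}, summarized there in Section
1.4). Suppose that $a\neq0$, and that $C_1$ is locally $\{y=0\}$ in a
conformal coordinate $x+iy$. Suppose that along this curve
$f_x=\varsigma_1v$ and $f_y=\varsigma_2v$, where $v(x)$ is a null vector
and $v,v'$ are linearly independent. Then a point of the curve is
\begin{itemize}
\item a cuspidal edge if $\varsigma_1\varsigma_2\neq0$;
\item a swallowtail if $\varsigma_1$ has a simple zero and
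$\varsigma_2\neq0$;
\item a cuspidal cross cap if $\varsigma_2$ has a simple zero and
$\varsigma_1\neq0$.
\end{itemize}

\begin{theorem}\label{thm:generic}
Let $\phi$ be a holomorphic frame with $a$ nowhere zero and
$b\not\equiv0$. For all $\gamma$ outside a meager subset of $\uu^\C$, the
frame $\gamma\phi$ meets no cell $\cell_m$ with $m\geq3$, and each point
that it maps to $\cell_1$ is a cuspidal edge, a swallowtail or a cuspidal
cross cap of its surface.
\end{theorem}

\begin{proof}
\textbf{The higher cells.} Let $m\geq3$, so that $|n|\geq3$ in Lemma
\ref{lem:reps}. The frame $\gamma\phi$ meets $\cell_m$ exactly when
$\gamma$ lies in the image of
\[
\Pi:\uu_\tau\times\uu^\C_+\times\Sigma\to\uu^\C,\qquad
\Pi(F,B,z)=FK_nB\,\phi(z)^{-1}.
\]
Up to translations, the derivative of $\Pi$ in $(F,B)$ is the map
$(X,Y)\mapsto K_n^{-1}XK_n+Y$ on $Lie(\uu_\tau)\times Lie(\uu^\C_+)$. The
first summand runs through the loops
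\[
\mat{x_1}{\lambda^nx_2}{\lambda^{-n}x_3}{-x_1},
\]
where the $x_i$ are real-valued even functions on $\SSS^1$.

Take $n>0$; the case $n<0$ is conjugate to this by $\sigma_1$. Divide the
three entries by $1$, $\lambda^n$ and $\lambda^{-n}$. In each entry we are
then adding a real even function to an even Fourier series, with exponents
$\geq0$, $\geq1-n$ and $\geq n+1$ respectively. The first two sums are
surjective onto the even functions, with kernels of real dimension $1$ and
$n$. The third is injective, with cokernel of real dimension $n$. Since
$\Sigma$ has real dimension $2$, the map $\Pi$ is Fredholm, and its
derivative has a cokernel of dimension at least $|n|-2>0$ everywhere. So
its image is meager.

\smallskip\noindent\textbf{Umbilics.} The zeros of $b$ are countable, and
$\bigcell$ is open and dense. Outside a further meager set of $\gamma$,
all of these zeros are therefore mapped into $\bigcell$.

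\smallskip\noindent\textbf{Transversality.} Consider the open set of pairs
$(\gamma,z)$ with $b(z)\neq0$ and $\gamma\phi(z)\in\VV$. On it, with $p$
as in Lemma \ref{lem:split}, define
\[
\Phi(\gamma,z)=\Big(\Im(\bar p_1p_2),\ \Im\big((a/b)^2(p_1^2+p_2^2)^4\big)\Big)\in\R^2 .
\]
For fixed $z$, the map $\gamma\mapsto p\in\C^2\setminus\{0\}$ is a
submersion, by that lemma. At a zero of $\Phi$, the vector $p$ is
proportional to a real vector, so $(a/b)^2(p_1^2+p_2^2)^4$ is a non-zero
real number. The variation $p\mapsto e^{it}p$ then fixes $\Phi_1$ and
changes $\Phi_2$ at a non-zero rate. Also $\Phi_1$ has non-zero
differential in $p$. Hence $0$ is a regular value of $\Phi$.

The projection $\Phi^{-1}(0)\to\uu^\C$ is Fredholm of index zero. Its
regular values are the $\gamma$ for which $0$ is a regular value of
$\Phi(\gamma,\cdot)$. The remaining $\gamma$ form a meager set.

\smallskip\noindent\textbf{Conclusion.} Fix $\gamma$ outside all of these
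meager sets, and fix a point of $C_1$ for $\gamma\phi$. Left
multiplication by $\Psi(KuK^{-1})$, with $u\in SO_2$, moves the surface by
an isometry, replaces $p$ by $up$, and preserves $\Phi$. So we may assume
$p_1\neq0$ at the point.

By \eqref{eq:deriv}, $p_1^2\,\dd g=b\,\dd z\neq0$ at points of $C_1$. Thus
$C_1=\{\Im g=0\}$ is locally a regular analytic curve, on which $g$ is a
parameter. Choose the conformal coordinate $z=x+iy$ so that the curve is
$\{y=0\}$ and $g=x$ on it. Along the curve we then have $b=p_1^2$, and so
\[
\dd f=-\tfrac4H\Im(q\,\dd z)\,[1,x,x^2],\qquad
\Phi_2=2(1+x^2)^4\,\Re q\,\Im q .
\]
In Brander's criterion we can therefore take $v=[1,x,x^2]$,
$\varsigma_1=-\frac4H\Im q$ and $\varsigma_2=-\frac4H\Re q$. Since
$\Phi_1$ vanishes on the curve and $0$ is a regular value of
$\Phi(\gamma,\cdot)$, the product $\varsigma_1\varsigma_2$ has only simple
zeros. So one of the three cases of the criterion applies.
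\end{proof}

\section{The Sym-Bobenko formula along arbitrary sequences}\label{sec:seq}

Formula \eqref{eq:sym} defines $f$ as a function on $\bigcell$. Call a
loop $\phi_0$ a \emph{pole} if $\|f(\phi_k)\|\to\infty$ for every sequence
$\phi_k\to\phi_0$ in $\bigcell$. The divergence of the surface at $C_2$ is
obtained in \cite[Theorem 4.10]{BRS} by proving that every point of
$\cell_2$ is a pole. This statement extends to exactly one more cell.

\begin{theorem}\label{thm:poles}
A point of $\cell_m$ is a pole if and only if $m=2$ or $m=3$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split}, $f$ extends continuously to $\VV$. So points of
$\cell_1$ are not poles, and by density we may use sequences in $\VV$ in
the definition. On $\VV$, the function $f$ is invariant under right
multiplication by $\Psi(\Lambda^+)$, and it changes by an isometry under
left multiplication by $\uu_\tau$. The set of poles is therefore a union
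of double cosets of these two groups. Now $w\in\Psi(\Lambda^+)$, and
\[
K_nw=\diag(-i\lambda^{n-1},\,i\lambda^{1-n})\,K_{2-n}.
\]
Hence $\cell_{2j}\cup\cell_{2j+1}$ lies in the double coset of $K_{2j+1}$.
For $j=1$ this coset consists of poles, by the result of \cite{BRS} just
quoted. For $j=2$ it does not, by Example \ref{ex:all} and item
\ref{it:first} of Theorem \ref{thm:main}.

Let $j\geq3$. With $\lambda=e^{i\vartheta}$, put
\[
X=e^{(j-1)\vartheta J_1}e^{\vartheta J_2},\qquad
J_1=\mat01{-1}0,\qquad J_2=\mat0{1-j}{(j-1)^{-1}}0 .
\]
Since $J_1^2=J_2^2=-I$, the matrix $\lambda^jX$ is a polynomial in $\mu$,
with determinant $\mu^j$. Its $(1,1)$ entry at $\mu=0$ is
$\frac14(1-\frac1{j-1})\neq0$, so the entries of its first row are
coprime. Thus there is $P\in SL_2(\C[\mu])$ with
$\lambda^jXP=\smat10{*}{\mu^j}$.

For $t>0$, put $R_t=\diag(1,t)$, $\Delta=\diag(\lambda^j,\lambda^{-j})$
and
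\[
E_t=(K^{-1}\Delta K)\Ad_{R_t}X,\qquad P_t=\Ad_{R_t}P .
\]
The loop $E_t$ is real, even in $\lambda$ and equal to $I$ at $\lambda=1$,
so it belongs to $\Omega$. As $t\to0$,
\[
\Psi(KE_tP_t)=\Psi\big(\Delta K\Ad_{R_t}(XP)\big)\longrightarrow
\Psi(\Delta K\Delta^{-1})=K_{2j+1}.
\]
On the other hand,
\[
2\dot E_t=jK^{-1}i\sigma_3K+\Ad_{R_t}\big((j-1)J_1+J_2\big)
\]
stays bounded, because $(j-1)J_1+J_2$ is lower triangular. By
\eqref{eq:split}, $K_{2j+1}$ is not a pole.
\end{proof}

\end{document}
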